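\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\modu}{\operatorname{mod}\text{--}}
\newcommand{\Modu}{\operatorname{Mod}\text{--}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ncDef}{ncDef}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Df}{Df}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Coh}{Coh}

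\newtheorem{LEM}{Lemma}[section]
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{EXM}[LEM]{Example}
\newtheorem{DEF}[LEM]{Definition}

\begin{document}

\title[Representability of non-commutative deformations]{A criterion for representability of non-commutative deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for ind-representability of the functor $\ncDef_\zeta$ of non-commutative deformations of an arbitrary exact functor $\zeta$ between abelian categories over a field. Bodzenta and Bondal proved that it suffices for $\zeta$ to be fully faithful. We show that the precise condition is a form of full faithfulness up to injective bimodules.

Under finiteness assumptions, the condition can be read off from the extension closure of the image of $\zeta$. In particular, over an algebraically closed field, the deformation functor of any $n$-tuple of objects is ind-representable if and only if the $n$-tuple is simple up to an explicit ideal of negligible morphisms. Its universal deformation is characterised by being bijective on $\Ext^1$.

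We also construct a hull for every faithful exact functor, and find geometric situations in which full faithfulness is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine which exact functors, and in particular which collections of objects in an abelian category, have a universal non-commutative deformation. In the theory of M.~Schlessinger \cite{Sch}, a deformation problem typically has a hull, whereas a universal family exists only in special cases. O.~A.~Laudal constructed hulls for deformations of collections of modules over non-commutative bases \cite{Lau}, see also \cite{Eri}. Y.~Kawamata \cite{Kaw} described the hull by iterated extensions when the collection $(Z_1,\ldots,Z_n)$ is \emph{simple}, i.e.\ $\dim_\kk\Hom(Z_i,Z_j)=\delta_{ij}$.

A.~Bodzenta and A.~Bondal \cite{BB} proposed to use abelian categories as bases. The object to be deformed is an exact functor $\zeta\colon\aA_0\to\zZ$. A \emph{formal deformation} of $\zeta$ is its extension to an exact functor $T\colon\aA\to\zZ$ on an abelian category $\aA=\bigcup_l\aA_l$, where $\aA_l$ consists of iterated extensions of $l+1$ objects of $\aA_0$. It is a \emph{deformation} if $\aA=\aA_l$ for some $l$. Isomorphism classes of deformations form a functor
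\[
\ncDef_\zeta\colon\Fin_{\aA_0}^{\opp}\to\mathrm{Sets}.
\]
A collection $(Z_1,\ldots,Z_n)$ is the case $\aA_0=\modu\kk^n$. Its deformation functor $\ncDef_{(Z_1,\ldots,Z_n)}$ is the restriction of $\ncDef_\zeta$ to the subcategory $\Df_n$ of module categories of finite dimensional algebras.

The main theorem of \cite{BB} states that if $\zeta$ is fully faithful, then $\ncDef_\zeta$ is ind-represented by the extension closure $\fF\subset\zZ$ of $\zeta(\aA_0)$ \cite[Theorems 6.4 and 6.6]{BB}. For collections, the hypothesis means simplicity. The same paper exhibits a non-simple collection for which representability fails \cite[Section 6.4]{BB}. We replace full faithfulness by a condition that is both necessary and sufficient.

In general, $\fF$ is only an exact category. We call a morphism $f\colon Z\to Z'$ in $\fF$ \emph{negligible} if, for every inflation $Z\rightarrowtail V$ and every deflation $V'\twoheadrightarrow Z'$ in $\fF$, it can be factored as
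\[
Z\rightarrowtail V\longrightarrow V'\twoheadrightarrow Z'.
\]
These morphisms form an ideal $\nN$.

\vspace{0.3cm}\noindent
\textbf{Theorem A.} \textit{(see Theorem \ref{thm_collections})
Let $Z_1,\ldots,Z_n$ be any objects of an abelian category $\zZ$ over an algebraically closed field $\kk$. The functor $\ncDef_{(Z_1,\ldots,Z_n)}$ is ind-representable if and only if
\[
\Hom(Z_i,Z_j)=\delta_{ij}\,\kk\Id+\nN(Z_i,Z_j)\qquad\text{for all }i,j.
\]
In this case it is ind-represented by the unique formal deformation $T\colon\cC\to\zZ$ that is bijective on all groups $\Ext^1$.}
\vspace{0.3cm}

For a general $\zeta$ we need \emph{bimodules} over an abelian category $\aA$, i.e.\ bifunctors on $\aA^{\opp}\times\aA$ that are left exact in each variable. An exact functor $T\colon\aA\to\zZ$ gives a morphism from the bimodule $H_\aA=\Hom_\aA(-,-)$ to the bimodule $H_T=\Hom_\zZ(T-,T-)$. We say that $T$ is \emph{stably fully faithful} if this morphism is invertible modulo injective bimodules. For faithful $T$, this means that $H_T=H_\aA\oplus J$ with $J$ injective. The next theorem has no finiteness assumptions and holds over any field.

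\vspace{0.3cm}\noindent
\textbf{Theorem B.} \textit{(see Theorems \ref{thm_criterion} and \ref{thm_recognition})
Let $\zeta\colon\aA_0\to\zZ$ be any exact functor. The following are equivalent:
\begin{enumerate}
\item $\ncDef_\zeta$ is ind-representable;
\item $\zeta$ has a universal formal deformation;
\item every deformation of $\zeta$ is induced from a stably fully faithful one.
\end{enumerate}
If $\zeta$ is faithful, they are also equivalent to:
\begin{enumerate}
\item[(4)] for every deformation $T$ there is an injective subbimodule $J\subset H_T$ such that $H_\zeta=H_{\aA_0}\oplus J|_{\aA_0}$.
\end{enumerate}
A formal deformation $T\colon\cC\to\zZ$ is universal if and only if it is surjective on $\Ext^1$ and stably fully faithful on every $\cC_l$.}
\vspace{0.3cm}

The theorem of Bodzenta and Bondal is the case $J=0$, $\cC=\fF$. Any $\zeta$ can be made faithful without changing $\ncDef_\zeta$ (Lemma \ref{lem_faithful}), so condition (4) is always available. The universal deformation is obtained from a hull, which we construct for every faithful exact functor (Theorem \ref{thm_hull}).

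Under finiteness assumptions, the criterion involves only morphisms and extensions in $\aA_0$ and $\fF$.

\vspace{0.3cm}\noindent
\textbf{Theorem C.} \textit{(see Theorem \ref{thm_negligible})
Let $\kk$ be algebraically closed and $\aA_0$ be $\Hom$-finite. Assume that $\zZ$ is $\Hom$-finite or that all objects of $\aA_0$ have finite length. Then $\ncDef_\zeta$ is ind-representable if and only if $\zeta$ is injective on $\Ext^1$ and full modulo negligible morphisms.}
\vspace{0.3cm}

The finiteness assumptions cannot be omitted from Theorem C, see Example \ref{exm_finiteness}. We deduce that the converse to the theorem of \cite{BB} holds for exact functors from the category of coherent sheaves on a projective variety of positive dimension to a $\Hom$-finite category. It also holds for collections of non-zero sheaves on a smooth projective curve of positive genus. It fails already for modules over $\kk[t]/t^3$.

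Several earlier results point in the same direction. For commutative deformations of one module, F.~Bleher with T.~Chinburg \cite{BC} and with J.~V\'elez-Marulanda \cite{BV} showed that, over group algebras and self-injective algebras, a universal deformation ring exists if the stable endomorphism ring is $\kk$. This was extended to Gorenstein projective modules in \cite{BGV}. Theorem A contains the non-commutative form of this sufficient condition (Example \ref{exm_Frobenius}). The idea of approximating a category of filtered objects by an abelian category with fewer morphisms is familiar from the theory of bocses and exact Borel subalgebras \cite{KKO,KM}. Functors for which $H_\aA\to H_T$ splits are the separable functors of \cite{NVV}.

Our method is to encode a deformation by its comonad, as in Tannakian reconstruction \cite{Del}, and to treat this comonad as an algebra in an abelian monoidal category. The category of bimodules that makes this possible was studied in \cite{LRS} and \cite{Kal}. We then use the classical relations between differential forms, separability and conjugacy of homomorphisms. See \cite{CQ} for rings and \cite{AMS} for monoidal categories.

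\vspace{0.3cm}
\textbf{Structure of the paper.}
In Section \ref{sec_bimodules} we recall the deformation functor, discuss bimodules and reduce to faithful functors. In Section \ref{sec_algebras} we translate deformations into extensions of an algebra and construct the hull. Theorem B is proved in Section \ref{sec_criterion}. In Section \ref{sec_negligible} we describe exact bimodules and deduce Theorems C and A. Section \ref{sec_examples} contains examples and the geometric corollaries.

\vspace{0.3cm}
\textbf{Notation.}
Categories and functors are linear over a field $\kk$, which is algebraically closed from Section \ref{sec_negligible} on. We write $\Modu\kk$ and $\modu\kk$ for the categories of all and of finite dimensional vector spaces, and $D=\Hom_\kk(-,\kk)$.

Sources of deformations are essentially small, and the groups $\Ext^1_\zZ$ are sets. We may then replace $\zZ$ by an essentially small full abelian subcategory that is closed under extensions and contains $\zeta(\aA_0)$. We do so tacitly.

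\section{Exact functors and bimodules over abelian categories}\label{sec_bimodules}

We fix the terminology for deformations and attach to an exact functor $T$ the bimodule $H_T$. We relate $H_T$ to the action of $T$ on $\Ext^1$ and show that it suffices to deform faithful functors.

\subsection{Thickenings and deformations}\label{ssec_thick}~\\

A \emph{thickening} of $\aA_0$ is an abelian category $\aA$ with a fully faithful exact functor $\aA_0\to\aA$ such that every object has a finite filtration with factors in $\aA_0$. Let $\aA_l\subset\aA$ be the full subcategory of objects that admit such a filtration with $l+1$ factors. By \cite[Proposition 5.6 and its proof]{BB}, it is closed under subobjects and quotients in $\aA$. The extension closure of a full abelian subcategory in any abelian category is a thickening of it \cite[Corollary 5.7]{BB}.

Thickenings form a category $\wt{\Fin}_{\aA_0}$. Its morphisms are isomorphism classes of exact functors together with an identification of their restriction to $\aA_0$ with the embedding. The thickenings with $\aA=\aA_l$ for some $l$ form the full subcategory $\Fin_{\aA_0}$.

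A \emph{formal deformation} of an exact functor $\zeta\colon\aA_0\to\zZ$ consists of a thickening $\aA$, an exact functor $T\colon\aA\to\zZ$ and an isomorphism $T|_{\aA_0}\simeq\zeta$. We put $T_l=T|_{\aA_l}$. If $\aA\in\Fin_{\aA_0}$, we speak of a \emph{deformation}, and $\ncDef_\zeta(\aA)$ is the set of isomorphism classes of these. In all these definitions, isomorphisms must respect the identifications over $\aA_0$.

For a morphism $F$ of thickenings, we say that $TF$ is \emph{induced} from $T$ along $F$. A formal deformation $(\cC,T)$ is \emph{universal} if $F\mapsto TF$ is an isomorphism $\Hom(-,\cC)\to\ncDef_\zeta$ of functors on $\Fin_{\aA_0}$. Then $\ncDef_\zeta=\varinjlim\Hom(-,\cC_l)$ is \emph{ind-representable}, i.e.\ a small filtered colimit of representable functors.

The description of filtered colimits of sets shows that ind-representability implies the following property.
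\begin{itemize}
\item[$(\star)$] Let $F,F'\colon\aA\to\bB$ induce the same class from $T\in\ncDef_\zeta(\bB)$. Then $T$ is induced from a deformation along a morphism $G\colon\bB\to\bB'$ such that $GF=GF'$.
\end{itemize}

We denote by $\wh\aA$ the category of ind-objects of $\aA$, i.e.\ of left exact functors $\aA^{\opp}\to\Modu\kk$, see \cite[Chapters 6 and 8]{KS}. It is a Grothendieck category. The subcategory $\aA$ consists of its finitely presented objects and is closed under extensions. For $A\in\aA$, every extension of $A$ by a filtered colimit is pushed out from an extension by one of the terms. An exact functor $F\colon\aA\to\bB$ extends to an exact functor $\wh F\colon\wh\aA\to\wh\bB$, which is faithful if $F$ is. Its right adjoint $F^!(X)=X\circ F$ commutes with filtered colimits.

Call a full subcategory $\bB\subset\aA$ \emph{closed} if it is stable under finite sums, subobjects and quotients. Then $X\in\wh\aA$ lies in $\wh\bB$ if and only if every morphism $A\to X$ with $A\in\aA$ factors through a quotient of $A$ that lies in $\bB$. This property passes to subobjects of $X$. It passes to quotients too, because a morphism from $A$ to a quotient of $X$ lifts to $X$ after composing with an epimorphism $A'\to A$ in $\aA$. Hence, for any $X\in\wh\aA$, the restriction $X|_\bB$ is the largest subobject of $X$ that lies in $\wh\bB$.

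\subsection{Bimodules}\label{ssec_bim}~\\

Let $\Bim(\aA)$ be the category of bilinear functors $\aA^{\opp}\times\aA\to\Modu\kk$ that are left exact in each variable. It is a Grothendieck category \cite[Section 2]{LRS}. Limits and filtered colimits in it are computed pointwise, but cokernels in general are not. The formula $M(X,Y)=\Hom(X,MY)$ identifies bimodules with left exact endofunctors of $\wh\aA$ that commute with filtered colimits. We call a bimodule \emph{exact} if it is exact in each variable.

For an exact functor $F\colon\aA\to\bB$, put $F^*M=M(F-,F-)=F^!M\wh F$. The functor $F^*\colon\Bim(\bB)\to\Bim(\aA)$ has the left adjoint $M\mapsto\wh FMF^!$, which preserves kernels. Therefore, $F^*$ preserves injective objects.

\begin{LEM}\label{lem_injectives}
\begin{enumerate}
\item An exact functor $E\colon\aA^{\opp}\to\modu\kk$ is an injective object of $\wh\aA$.
\item If $E,E'\in\wh\aA$ are injective, then $J_{E',E}(X,Y)=\Hom_\kk(E'(Y),E(X))$ is an injective bimodule, and $\Hom(M,J_{E',E})=\Hom(ME',E)$.
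\end{enumerate}
\end{LEM}
\begin{proof}
The exact functor $DE$ is a filtered colimit of functors $\Hom(X_\alpha,-)$. Hence $\Hom(W,E)=\Hom(W,DDE)=D(\varinjlim W(X_\alpha))$ for $W\in\wh\aA$. This takes monomorphisms to epimorphisms, which proves (1). The formula in (2) follows from the Yoneda lemma by writing $E'$ as a filtered colimit of objects of $\aA$. It implies injectivity, because $M\mapsto ME'$ preserves monomorphisms.
\end{proof}

\begin{DEF}
An exact functor $T\colon\aA\to\zZ$ is \emph{stably fully faithful} if $H_\aA\to H_T$ becomes invertible in the quotient of $\Bim(\aA)$ by the morphisms that factor through injective objects.
\end{DEF}

For faithful $T$, we define $N_T$ by the exact sequence in $\Bim(\aA)$
\begin{equation}\label{eqtn_N}
0\to H_\aA\to H_T\to N_T\to0.
\end{equation}
Morphisms from $H_\aA$ to injective objects extend to $H_T$. Thus a faithful $T$ is stably fully faithful if and only if \eqref{eqtn_N} splits and $N_T$ is injective.

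\begin{LEM}\label{lem_Ext}
Let $T\colon\aA\to\zZ$ be faithful and exact.
\begin{enumerate}
\item If $H_T(X,Y)\to N_T(X,Y)$ is surjective, then $T$ is injective on $\Ext^1_\aA(X,Y)$.
\item If $T$ is injective on all $\Ext^1$, then \eqref{eqtn_N} is pointwise exact.
\item If $T$ is bijective on all $\Ext^1$, then $N_T$ is exact.
\end{enumerate}
\end{LEM}
\begin{proof}
Let $0\to Y\xrightarrow{i}W\xrightarrow{p}X\to0$ be exact and let $s$ be a section of $Tp$. The class of $s$ in $N_T(X,W)$ maps to zero in $N_T(X,X)$. So it comes from $N_T(X,Y)$, hence from some $f\colon TX\to TY$. Then $s-T(i)f=T(s')$ for some $s'$, and $ps'=\Id$ by faithfulness. This proves (1).

Let $\ol H$ be the pointwise cokernel of $H_\aA\to H_T$. For an exact sequence $0\to Y'\to Y\to Y''\to0$, denote by $K$ the kernel of $\Ext^1(X,Y')\to\Ext^1(X,Y)$ and by $K_T$ the kernel of $\Ext^1(TX,TY')\to\Ext^1(TX,TY)$. If $T$ is injective on $\Ext^1$, the exact sequence
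\[
0\to\Hom(X,Y')\to\Hom(X,Y)\to\Hom(X,Y'')\to K\to0
\]
embeds into its counterpart in $\zZ$. The quotient
\[
0\to\ol H(X,Y')\to\ol H(X,Y)\to\ol H(X,Y'')\to K_T/K\to0
\]
is exact, and the same holds in the other variable. Thus $\ol H$ is a bimodule, so it equals $N_T$. If $T$ is bijective on $\Ext^1$, then $K_T=K$.
\end{proof}

\subsection{Reduction to faithful functors}~\\

An injective object $E\in\wh{\aA_0}$ is an exact functor $\aA_0\to(\Modu\kk)^{\opp}$. Put
\[
\zeta^+=(\zeta,E)\colon\aA_0\to\zZ\times(\Modu\kk)^{\opp}.
\]
If $E$ is a cogenerator, then $\zeta^+$ is faithful.

\begin{LEM}\label{lem_faithful}
Every formal deformation $T$ of $\zeta$ lifts to a formal deformation $T^+$ of $\zeta^+$, unique up to isomorphism. Hence $\ncDef_{\zeta^+}\simeq\ncDef_\zeta$. Each of the following properties holds for $T$ if and only if it holds for $T^+$: universal, stably fully faithful, injective on $\Ext^1$, surjective on $\Ext^1$.
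\end{LEM}
\begin{proof}
Let $\aA$ be a thickening and $E'$ the injective hull of $E$ in $\wh\aA$. The subobject $E'|_{\aA_0}\subset E'$ is an essential extension of $E$ in $\wh{\aA_0}$, so it equals $E$. Thus $E'$ is a formal deformation of $E$. Any other one is an object $E''\in\wh\aA$ containing $E$, and $E\to E'$ extends to $E''\to E'$. This is a morphism of exact functors which is the identity on $\aA_0$. By the five lemma it is invertible.

So $T^+=(T,E')$ and $H_{T^+}=H_T\oplus J_{E',E'}$. The last assertion follows from Lemma \ref{lem_injectives} and the semi-simplicity of $\Modu\kk$.
\end{proof}

\section{Deformations as extensions of an algebra}\label{sec_algebras}

In this section $\zeta$ is faithful. So is every formal deformation of $\zeta$, since it is exact and kills no non-zero object. We identify formal deformations with extensions of an algebra $R_0$ in an abelian monoidal category. We then study minimal extensions and construct the hull.

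\subsection{The algebra of a deformation}~\\

Let $\mM=\Bim(\zZ)^{\opp}$. Composition of endofunctors of $\wh\zZ$ defines a monoidal structure $(\otimes,\one)$ on $\mM$, and evaluation defines an action $M\otimes X=MX$ on $\wh\zZ^{\opp}$. Both are right exact in each variable. The abelian category $\mM$ has enough projectives, exact products and exact cofiltered limits. The subobjects of any of its objects form a set. We call its epimorphisms \emph{surjections}.

An algebra $R$ in $\mM$ is a comonad on $\wh\zZ$, and left $R$-modules in $\wh\zZ^{\opp}$ are its comodules. By right exactness of $\otimes$, products of subobjects, ideals, quotient algebras, bimodules and tensor products over $R$ are defined as for rings, \emph{cf.} \cite{AMS}. The category of $R$-bimodules in $\mM$ is abelian, with enough projectives $R\otimes P\otimes R$. An \emph{element} of $M\in\mM$ is a morphism $\one\to M$. A formula with a variable, such as $uf(r)=g(r)u$, stands for the corresponding equality of morphisms in $\mM$.

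A faithful exact functor $T\colon\aA\to\zZ$ defines the algebra $R_T=\wh TT^!$. Since $\wh T$ is faithful and exact, Beck's theorem \cite[Chapter 3]{BW} identifies $\wh\aA$ with the category of $R_T$-comodules, and $\wh T$ with the forgetful functor. We put $R_0=R_\zeta$.

An \emph{extension} is a surjection of algebras $\pi\colon R\to R_0$ whose kernel $I$ satisfies $\bigcap_lI^l=0$. We write $R_l=R/I^{l+1}$ and call $R$ \emph{nilpotent} if $R=R_l$ for some $l$. Morphisms of extensions are homomorphisms over $R_0$. Morphisms $f,g\colon S\to R$ to a nilpotent extension are \emph{conjugate} if there is an element $u$ of $R$ with $\pi(u)=1$ and $uf(s)=g(s)u$. Such $u$ is invertible.

\begin{PROP}\label{prop_dictionary}
Let $(\aA,T)$ and $(\bB,T')$ be formal deformations of $\zeta$.
\begin{enumerate}
\item $R_T$ is an extension and $(R_T)_l=R_{T_l}$. It is nilpotent if and only if $\aA\in\Fin_{\aA_0}$. Every extension comes from a formal deformation.
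\item Morphisms $R_{T'}\to R_T$ correspond to morphisms $F\colon\aA\to\bB$ together with an isomorphism $T'F\simeq T$ of formal deformations, up to isomorphism of such pairs. Surjections give fully faithful functors, and embeddings of closed subcategories give surjections. If $R_T$ is nilpotent, two morphisms give the same $F$ in $\wt{\Fin}_{\aA_0}$ if and only if they are conjugate.
\item $M\mapsto\wh TMT^!$ is an anti-equivalence of $\Bim(\aA)$ with the category of $R_T$-bimodules. It takes $H_\aA\to H_T$ to the multiplication $R_T\otimes R_T\to R_T$, and $F^*$ to $R_T\otimes_{R_{T'}}(-)\otimes_{R_{T'}}R_T$.
\end{enumerate}
\end{PROP}
\begin{proof}
(1) Let $R$ be an extension. The category of $R$-comodules is abelian and contains $\aA_0$ as a full abelian subcategory. Let $\aA^R$ be the extension closure of $\aA_0$ in it. Together with the forgetful functor, it is a formal deformation of $\zeta$. The objects of $\aA^R$ are finitely presented comodules, because their underlying objects lie in $\zZ$ and $R$ commutes with filtered colimits. So $\wh{\aA^R}$ and $\wh{\aA^R_l}$ are full subcategories of the category of comodules, closed under filtered colimits. Objects of $\aA^R_l$ are annihilated by $I^{l+1}$.

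We show by induction on $l$ that every $R_l$-comodule $X$ lies in $\wh{\aA^R_l}$. The case $l=0$ is Beck's theorem. In general there is an exact sequence $0\to X'\to X\to X''\to0$, where $X'$ is a comodule over $R_{l-1}$ and $X''$ over $R_0$. Writing $X''$ as a filtered colimit and pulling back, we may assume that $X''\in\aA_0$. Let $X'=\varinjlim X'_\gamma$ with $X'_\gamma\in\aA^R_{l-1}$. In $\wh\zZ$, our sequence is pushed out from an extension $W_\beta\in\zZ$ of $X''$ by some $X'_\beta$. Then $X=\varinjlim_{\gamma\geq\beta}W_\gamma$, where $W_\gamma$ is the push-out along $X'_\beta\to X'_\gamma$.

As $W_\beta$ and $X'_\beta$ are finitely presented, for large $\gamma$ the map $W_\beta\to X\to RX$ factors through a map $W_\beta\to RW_\gamma$ that agrees with the coaction on $X'_\beta$. Together with the coactions on $X'_\gamma$, it defines compatible maps $W_\gamma\to RW_\gamma$. The comodule identities hold on $X'_\gamma$. On $W_\beta$ they hold in the colimit, hence for large $\gamma$. So $X$ is a filtered colimit of comodules $W_\gamma\in\aA^R_l$, as claimed.

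The condition $\bigcap I^l=0$ says that the comonad $R$ is the union of its subcomonads $R_l$. Therefore every comodule is a union of $R_l$-comodules, and the category of comodules is $\wh{\aA^R}$. Thus $R$ is the algebra of $\aA^R$, and $R_l$ is the algebra of $\aA^R_l$.

Conversely, start with $(\aA,T)$ and let $Q\colon\aA_0\to\aA$ be the embedding. By Section \ref{ssec_thick}, the counit $\wh QQ^!\to\Id$ is a monomorphism. Hence $R_T\to R_0$ is a surjection. The coaction on any object of $\aA$, hence on any object of $\wh\aA$, factors through the union of the subcomonads $(R_T)_l$. Applied to cofree comodules, this shows that the union is $R_T$. So $R_T$ is an extension. As $\aA$ is closed under extensions in $\wh\aA$, we have $\aA^{R_T}=\aA$, and (1) follows.

(2) Morphisms of comonads correspond to functors between categories of comodules that commute with the forgetful functors \cite[Chapter 3]{BW}. Such a functor is exact and commutes with filtered colimits. If it is the identity on $\aA_0$, then it maps $\aA$ to $\bB$. This gives the correspondence. Restriction of scalars along a surjection is fully faithful. The statement about closed subcategories is proved as for $Q$ above.

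By adjunction, endomorphisms of $T$ are natural transformations $\wh TT^!\to\Id$, i.e.\ elements $u$ of $R_T$. Such $u$ is a morphism between the functors defined by $f$ and $g$ if and only if $uf(s)=g(s)u$, as one sees on cofree comodules. It is the identity on $\aA_0$ if and only if $\pi(u)=1$.

(3) The quasi-inverse takes a bimodule $B$ to the endofunctor $B\otimes_{R_T}(-)$ of $\wh\aA^{\opp}$. Indeed, every module $X$ has the presentation $R_T\otimes R_T\otimes X\to R_T\otimes X\to X\to0$, so a right exact functor is determined by its restriction to free modules. The morphism $H_\aA\to H_T$ is the unit $\Id\to T^!\wh T$, hence it goes to the multiplication. Finally, the adjoint $M\mapsto\wh FMF^!$ of $F^*$ goes to the restriction of scalars.
\end{proof}

Let $\Omega_R$ be the kernel of the multiplication $\mu\colon R\otimes R\to R$. The bar complex shows, as for rings, that $d\colon R\to\Omega_R$, $dr=r\otimes1-1\otimes r$, is the universal derivation. The algebra $R$ is \emph{separable} if $\mu$ splits as a morphism of bimodules, i.e.\ if there is an element $e$ of $R\otimes R$ with $\mu(e)=1$ and $re=er$. Putting $v=1\otimes1-e$, we see that this holds if and only if $dr=rv-vr$ for an element $v$ of $\Omega_R$. In that case all derivations of $R$ are inner.

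Under Proposition \ref{prop_dictionary}, the bimodule $N_T$ corresponds to $\Omega_{R_T}$. Hence
\begin{equation}\label{eqtn_sff}
T\text{ is stably fully faithful}\iff R_T\text{ is separable and }\Omega_{R_T}\text{ is projective}.
\end{equation}

\subsection{Minimal extensions}~\\

An extension is \emph{minimal} if none of its proper subalgebras surjects onto $R_0$. Every morphism to a minimal extension is surjective, and an extension that is a quotient of a minimal one is minimal. Since cofiltered limits are exact, the intersection of a chain of subalgebras that surject onto $R_0$ still surjects onto $R_0$. By Zorn's lemma, every extension contains a minimal one.

\begin{LEM}\label{lem_minimal}
Let $p\colon R\to S$ be a surjective morphism of extensions. If $R$ is minimal and $\Omega_S$ is projective, then $S\otimes_R\Omega_R\otimes_RS\to\Omega_S$ is an isomorphism.
\end{LEM}
In other words, if $p$ corresponds to a subcategory $\bB$ of the formal deformation $(\aA,T)$, then $N_T|_\bB=N_{T|_\bB}$.
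\begin{proof}
We must show that every derivation $\delta\colon R\to M$ to an $S$-bimodule vanishes on $K=\ker p$. The restriction $\delta|_K$ is a morphism of bimodules. Let $M'$ be its image. As $\Omega_S$ is projective, the induced derivation $S\to M/M'$ lifts to a derivation $\delta_0\colon S\to M$. Then $\delta'=\delta-\delta_0p$ is a derivation $R\to M'$ with $\delta'(K)=M'$. Its kernel is a subalgebra with $\ker\delta'+K=R$. By minimality $\delta'=0$, hence $M'=0$.
\end{proof}

\begin{LEM}\label{lem_separable}
A separable nilpotent extension $R$ is minimal. Any two morphisms $f,g$ from $R$ to a nilpotent extension are conjugate.
\end{LEM}
\begin{proof}
Let a subalgebra $R'\subset R$ surject onto $R_0$, and put $I'=I\cap R'$. Then $K=I'+I^2$ is an ideal, and $R'$ splits $R/K$ as the trivial square-zero extension $R_0\ltimes I/K$. The projection $R\to I/K$ is a derivation which is surjective on $I$. It is inner and takes values in an $R_0$-bimodule, so it vanishes on $I$. Thus $I=I'+I^2$. It follows that $I^j\subset I'+I^{j+1}$ for all $j\geq1$. Hence $I=I'$ and $R'=R$.

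For the second statement take $u=\mu(g\otimes f)(e)$. Then $\pi(u)=1$, and $re=er$ gives $g(r)u=uf(r)$.
\end{proof}

\subsection{Lifting short exact sequences}~\\

\begin{LEM}\label{lem_RW}
Let $R$ be a nilpotent extension and $0\to X\to W\to Y\to0$ an exact sequence in $\zZ^{\opp}$, where $X$ and $Y$ are $R$-modules. There is a nilpotent extension $R^W$ with a surjection $R^W\to R$ that has the following property. For any morphism $S\to R$, its lifts to $R^W$ correspond to the $S$-module structures on $W$ which make the sequence a sequence of $S$-modules.
\end{LEM}
\begin{proof}
For $V,V'\in\zZ$, let $[V,V']\in\mM$ be the endofunctor $\Hom(V,-)\otimes_\kk V'$ of $\wh\zZ$. By the Yoneda lemma,
\[
\Hom_\mM(M,[V,V'])=\Hom_{\wh\zZ}(V',MV)=\Hom_{\wh\zZ^{\opp}}(M\otimes V,V').
\]
So $[V,V]$ is an algebra, and $S$-module structures on $V$ are homomorphisms $S\to[V,V]$. Since $\kk$ is a field, $[V,V']$ is exact in $V'$. As an object of $\Bim(\zZ)$, it is left exact in $V$. It also takes monomorphisms in $V$ to epimorphisms, by the displayed formula and the left exactness of every $M$. Thus it is exact in both variables.

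Let $B$ be the kernel of $[W,W]\to[X,Y]$, i.e.\ the subalgebra that preserves $X$. By exactness, $B\to[X,X]\times[Y,Y]$ is a surjection with the square-zero kernel $[Y,X]$. Its pull-back along $R\to[X,X]\times[Y,Y]$ is the required $R^W$.
\end{proof}

\subsection{The hull of a faithful functor}~\\

\begin{THM}\label{thm_hull}
There is a minimal extension $U$, unique up to isomorphism, such that every morphism of extensions $R\to U$ has a section. Let $(\uU,T_U)$ be the corresponding formal deformation. Every formal deformation of $\zeta$ is induced from $T_U$, and $T_U$ is surjective on $\Ext^1$.
\end{THM}
We call $(\uU,T_U)$ the \emph{hull} of $\zeta$.
\begin{proof}
First, we bound the size of a minimal extension $R$. Fix a surjection $P\to R_0$ with $P\in\mM$ projective, and lift it to $P\to R_l$. Let $L\subset R_l$ be the image of $\one\oplus P$, and $K$ the kernel of $L^2\to R_0$. Then $L^2=L+K$ and $K^{l+1}=0$. Expanding $(L+K)^{l+1}$ and using $K\subset L^2$, we get $L^{2l+2}=L^{2l+1}$. So $L^{2l+1}$ is a subalgebra, and by minimality it equals $R_l$. Therefore $R\subset\prod_lR_l$ is a subquotient of the fixed object $\prod_l(\one\oplus P)^{\otimes(2l+1)}$. In particular, the number of subobjects of $R$ is bounded by a cardinal $\kappa$ independent of $R$.

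By exactness of cofiltered limits, the limit of a chain of minimal extensions is an extension that surjects onto each term. It is minimal, because a subalgebra that surjects onto $R_0$ surjects onto each term, hence onto the limit. Suppose that every minimal extension received a non-invertible morphism from a minimal one. Then transfinite induction would produce a minimal extension with a chain of more than $\kappa$ ideals. Hence there is a minimal $U$ such that every morphism to $U$ from a minimal extension is invertible.

Given $R\to U$, a minimal extension contained in $R$ provides a section. Applying this to $U\times_{R_0}R\to U$, we get a morphism from $U$ to any extension $R$. If $U'$ has the same properties as $U$, then a morphism $U\to U'$ has a section, which is surjective because $U$ is minimal. So $U\simeq U'$.

Finally, let $W$ be an extension in $\zZ$ of the images of two objects of $\uU_l$. Apply Lemma \ref{lem_RW} to $R=U_l$. A section of $U\times_RR^W\to U$ lifts $U\to R$ to $R^W$, hence it lifts the extension to $\uU$.
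\end{proof}

\section{Ind-representability for an arbitrary exact functor}\label{sec_criterion}

We prove that ind-representability forces every minimal deformation to be stably fully faithful. This leads to the general criterion and to a description of the universal deformation.

\subsection{A criterion of ind-representability}~\\

\begin{PROP}\label{prop_necessity}
Let $\zeta$ be faithful and assume $(\star)$. If $R$ is a minimal nilpotent extension, then $R$ is separable and $\Omega_R$ is projective.
\end{PROP}
\begin{proof}
Choose a surjection $p\colon P\to\Omega_R$ from a projective $R$-bimodule. Let $S\subset R\ltimes P$ be the kernel of the derivation $(r,x)\mapsto dr-p(x)$. It is a subalgebra that surjects onto $R$. Both $S$ and $R\ltimes P$ are nilpotent extensions. Consider the morphisms
\[
f,g\colon S\to R\ltimes P,\qquad f(r,x)=(r,x),\quad g(r,x)=(r,0).
\]
By $(\star)$ and Proposition \ref{prop_dictionary}, there is a morphism $h=(h_1,h_2)\colon S'\to S$ such that $fh$ and $gh$ are conjugate, say by $u=(u_1,u_2)$. This means
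\[
u_1h_1(s)=h_1(s)u_1,\qquad u_1h_2(s)+u_2h_1(s)=h_1(s)u_2.
\]
As $R$ is minimal, $h_1\colon S'\to R$ is surjective. So the invertible element $u_1$ is central in $R$. For $v=u_1^{-1}u_2$, the second equality becomes $h_2(s)=h_1(s)v-vh_1(s)$. Since $ph_2=dh_1$ and $h_1$ is surjective, we obtain
\[
dr=p(rv-vr).
\]
Thus $d$ is inner, i.e.\ $R$ is separable. Moreover, the derivation $r\mapsto rv-vr$ defines a section of $p$, so $\Omega_R$ is projective.
\end{proof}

\begin{THM}\label{thm_criterion}
For an exact functor $\zeta\colon\aA_0\to\zZ$, the following are equivalent:
\begin{enumerate}
\item $\ncDef_\zeta$ is ind-representable;
\item $\zeta$ has a universal formal deformation;
\item every deformation of $\zeta$ is induced from a stably fully faithful deformation.
\end{enumerate}
If $\zeta$ is faithful, they are also equivalent to each of the following:
\begin{enumerate}
\item[(4)] for every deformation $T$ there is an injective subbimodule $J\subset H_T$ such that $H_\zeta=H_{\aA_0}\oplus J|_{\aA_0}$;
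\item[(5)] every deformation $T$ with minimal $R_T$ is stably fully faithful;
\item[(6)] the hull of $\zeta$ is universal.
\end{enumerate}
\end{THM}
\begin{proof}
By Lemma \ref{lem_faithful}, we may assume that $\zeta$ is faithful. The implications $(6)\Rightarrow(2)\Rightarrow(1)$ are clear. Proposition \ref{prop_necessity} and \eqref{eqtn_sff} give $(1)\Rightarrow(5)$. Since every nilpotent extension contains a minimal one, (5) implies (3).

$(3)\Rightarrow(4)$. Let $T\simeq T'F$, where $F\colon\aA\to\bB$ and $H_{T'}=H_\bB\oplus J'$ with $J'$ injective. By Section \ref{ssec_bim}, the subbimodule $J=F^*J'$ of $H_T$ is injective. Restricting the decomposition of $H_{T'}$ to $\aA_0$ gives (4).

$(4)\Rightarrow(5)$. Taking $T=\zeta$, we see that $\Omega_{R_0}$ is projective. Let $R=R_T$ be minimal and nilpotent. For an $R$-bimodule $M$, put $\ol M=M/(IM+MI)$. As $I$ is nilpotent, $\ol M=0$ implies $M=0$.

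The embedding $J\subset H_T$ corresponds to a morphism $\rho\colon R\otimes R\to P$ to a projective bimodule such that $(\mu,\ol\rho)\colon R_0\otimes R_0\to R_0\oplus\ol P$ is invertible. So $\ol\rho$ maps $\Omega_{R_0}$ isomorphically onto $\ol P$. Let $\sigma\colon\Omega_R\to P$ be the restriction of $\rho$. By Lemma \ref{lem_minimal}, $\ol{\Omega_R}=\Omega_{R_0}$, hence $\ol\sigma$ is invertible. It follows that $\sigma$ is surjective. It splits because $P$ is projective, so $\ol{\ker\sigma}=0$ and $\sigma$ is invertible. Thus $\Omega_R$ is projective, and $\sigma^{-1}\rho$ is a retraction of $R\otimes R$ onto $\Omega_R$. We conclude by \eqref{eqtn_sff}.

$(5)\Rightarrow(6)$. By Theorem \ref{thm_hull}, the map $\Hom(\aA,\uU)\to\ncDef_\zeta(\aA)$ is surjective. Two functors $\aA\to\uU$ that induce the same deformation $T$ come from two morphisms $U\to R_T$. Both factor through some $U_l$, which is minimal, hence separable. By Lemma \ref{lem_separable} they are conjugate, so the functors are equal in $\wt{\Fin}_{\aA_0}$.
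\end{proof}

\subsection{Recognising the universal deformation}~\\

\begin{THM}\label{thm_recognition}
A formal deformation $(\cC,T)$ of an exact functor $\zeta$ is universal if and only if $T$ is surjective on $\Ext^1$ and every $T_l$ is stably fully faithful. A universal formal deformation is unique up to equivalence and is bijective on $\Ext^1$.
\end{THM}
\begin{proof}
By Lemma \ref{lem_faithful}, we may assume that $\zeta$ is faithful. Put $R=R_T$ and choose a morphism $U\to R$. Let $F\colon\cC\to\uU$ be the corresponding functor.

Assume that $T$ is universal. By Theorem \ref{thm_criterion}, so is $T_U$. On thickenings with $\aA=\aA_l$, the functor $\ncDef_\zeta$ is represented both by $\cC_l$ and by $\uU_l$. Hence $F$ restricts to equivalences $\cC_l\to\uU_l$, and it is itself an equivalence. This proves uniqueness. Now $T$ is surjective on $\Ext^1$ by Theorem \ref{thm_hull}, and $T_l$ is stably fully faithful by Theorem \ref{thm_criterion}.(5). By Lemma \ref{lem_Ext}.(1), every $T_l$ is injective on $\Ext^1$, hence so is $T$.

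Conversely, assume the two conditions. By Lemma \ref{lem_separable}, all $R_l$ are minimal, so $U\to R_l$ is surjective for every $l$. By exactness of cofiltered limits, $U\to R=\varprojlim R_l$ is surjective. Hence $F$ is fully faithful. Let $X,Y\in\cC_l$. Lemma \ref{lem_minimal}, applied to $U\to R_l$, gives $N_{T_U}(X,Y)=N_{T_l}(X,Y)$. As \eqref{eqtn_N} splits for $T_l$, Lemma \ref{lem_Ext}.(1) shows that the second map in
\[
\Ext^1_\cC(X,Y)\to\Ext^1_\uU(X,Y)\to\Ext^1_\zZ(TX,TY)
\]
is injective. The composite is surjective, hence so is the first map. Thus $\cC$ is closed under extensions in $\uU$, and $F$ is an equivalence. So all $U_l$ are separable, and the proof of $(5)\Rightarrow(6)$ above shows that $T$ is universal.
\end{proof}

\section{The criterion via negligible morphisms}\label{sec_negligible}

From now on $\kk$ is algebraically closed. Under finiteness assumptions we show that exact bimodules are injective. This allows us to express ind-representability in terms of the extension closure of $\zeta(\aA_0)$. We then apply the result to collections of objects.

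\subsection{Exact bimodules}~\\

We use the following theorem of M.~Botnan and W.~Crawley-Boevey \cite[Theorem 1.1]{BCB}: a functor from a small category to $\modu\kk$ is a direct sum of functors with local endomorphism rings.

\begin{PROP}\label{prop_exact_bim}
Let $N$ be an exact bimodule over a $\Hom$-finite abelian category $\aA$. Assume that all objects of $\aA$ have finite length, or that $N$ has finite dimensional values. Then $N$ is injective. Moreover, every pointwise surjective morphism $H\to N$ whose kernel has finite dimensional values splits.
\end{PROP}
\begin{proof}
Call a bimodule \emph{elementary} if it has the form $(E\otimes\omega)(X,Y)=E(X)\otimes_\kk\omega(Y)$, where $E\in\wh\aA$ is injective and $\omega\colon\aA\to\modu\kk$ is exact. It equals $J_{D\omega,E}$, so it is injective by Lemma \ref{lem_injectives}. We claim that $N$ is a direct sum of elementary bimodules, only finitely many of which are non-zero at any given $(X,Y)$.

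The claim implies the proposition. Indeed, such a sum is also a product, so it is injective. Further, each summand $E\otimes\omega$ is a filtered colimit of functors $\Hom(-,X_\alpha)\otimes\Hom(Y_\alpha,-)$. By the Yoneda lemma, the lifts to $H$ of their morphisms to $N$ form a cofiltered system of non-empty finite dimensional affine spaces. The limit of such a system is non-empty, so the summand lifts to $H$.

Assume first that objects of $\aA$ have finite length. Let $S_i$ be the simple objects, $E_i\in\wh\aA$ their injective hulls and $V_{ij}=N(S_i,S_j)$. Then $\dim E_i(X)$ is the multiplicity of $S_i$ in $X$. As $\wh\aA$ is locally noetherian, $E_i\otimes V_{ij}$ is injective. We have embeddings $S_i\otimes V_{ij}\subset NS_j\subset NE_j$, so $S_i\otimes V_{ij}\to E_i\otimes V_{ij}$ extends to $NE_j$. By Lemma \ref{lem_injectives}.(2), these extensions define a morphism
\[
N\to\prod_{i,j}(E_i\otimes V_{ij})\otimes DE_j.
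\]
It is a morphism of exact bimodules and is invertible on pairs of simple objects. Hence it is invertible.

Now let $N$ have finite dimensional values. By the quoted theorem, we may assume that $N$ is indecomposable. It then suffices to embed a non-zero elementary bimodule into $N$. By Lemma \ref{lem_injectives}.(1), the objects $NY$ are injective for $Y\in\aA$. So $Y\mapsto NY$ takes short exact sequences to split ones.

Let $E$ be a summand with local endomorphism ring of some non-zero $NY_0$. Choose $X_0$ with $E(X_0)\neq0$. The image of $\End(E)$ in $\End_\kk E(X_0)$ is a finite dimensional local algebra. Hence the residue field of $\End(E)$ is $\kk$, and there is a non-zero $x\in E(X_0)$ on which $\End(E)$ acts through the residue map $\chi\colon\End(E)\to\kk$. Choose $\xi\in DE(X_0)$ with $\xi(x)=1$.

Write $E=\varinjlim X_\alpha$, the colimit over all morphisms to $E$ from objects of $\aA$. The exact functor $W(Y)=\varinjlim DN(X_\alpha,Y)$ is an object of $\wh\aA$, and $DW(Y)=\Hom(E,NY)$. A morphism $g\colon NY\to E$ defines the functional
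\[
\ell_g(w)=\chi(gw)=\xi(g(w(x)))
\]
on $\Hom(E,NY)$. The last expression shows that $\ell_g$ lies in the image of $DN(X_0,Y)\to W(Y)$. So these functionals form a subfunctor $L\subset W$ with finite dimensional values, and $L(Y_0)\neq0$. The space $L(Y)$ is an additive functor of $NY$, hence $L$ is exact. By Lemma \ref{lem_injectives}.(1), $L$ is a direct summand of $W$.

Put $\omega=DL$. Dualising a retraction $W\to L$, we get a section $\omega\to DW$, i.e.\ a morphism $E\otimes\omega\to N$. Take a basis $\ell_{g_a}$ of $L(Y)$ and let $w_b\colon E\to NY$ be the images of the dual basis. Then $\chi(g_aw_b)=\delta_{ab}$, so the matrix $(g_aw_b)$ over the local ring $\End(E)$ is invertible. Therefore $E\otimes\omega(Y)\to NY$ is a monomorphism for every $Y$.
\end{proof}

\subsection{Functors that are full modulo negligible morphisms}~\\

Let $\fF\subset\zZ$ be the extension closure of $\zeta(\aA_0)$. An \emph{inflation} is a monomorphism of $\zZ$ between objects of $\fF$ with cokernel in $\fF$. \emph{Deflations} are defined dually. A morphism $f\colon Z\to Z'$ in $\fF$ is \emph{negligible} if, for every inflation $i\colon Z\to V$ and every deflation $p\colon V'\to Z'$, there is $h$ with $f=phi$. Inflations are stable under push-outs and deflations under pull-backs, so negligible morphisms form an ideal $\nN$ in $\fF$.

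\begin{THM}\label{thm_negligible}
Let $\zeta\colon\aA_0\to\zZ$ be exact and $\aA_0$ be $\Hom$-finite. Assume that all objects of $\aA_0$ have finite length, or that $H_\zeta$ has finite dimensional values. The following are equivalent:
\begin{enumerate}
\item $\ncDef_\zeta$ is ind-representable;
\item $\zeta$ is injective on $\Ext^1$ and, for all $A,B\in\aA_0$,
\[
\Hom_\zZ(\zeta A,\zeta B)=\zeta(\Hom(A,B))+\nN(\zeta A,\zeta B);
\]
\item $\zeta$ has a formal deformation that is bijective on $\Ext^1$.
\end{enumerate}
A formal deformation is universal if and only if it is bijective on $\Ext^1$.
\end{THM}
\begin{proof}
Theorems \ref{thm_criterion} and \ref{thm_recognition} give $(1)\Rightarrow(3)$. Thus each of the conditions implies that $\zeta$ is injective on $\Ext^1$, and we assume this.

First, we reduce to a faithful functor. The objects killed by $\zeta$ are projective and injective in $\aA_0$, and so are their subobjects. As $\aA_0$ is $\Hom$-finite, they are finite sums of simple objects. Let $E=\bigoplus_S\Hom(-,S)$, where $S$ runs over the isomorphism classes of simple objects killed by $\zeta$. This functor is exact. Its values are finite dimensional, because $\Hom(A,S)\neq0$ only if $S$ is a summand of $A$. So $E$ is injective, and $\zeta^+=(\zeta,E)$ is faithful and satisfies the assumptions of the theorem.

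Conditions (1) and (3) and universality are unchanged by Lemma \ref{lem_faithful}. Inflations and deflations for $\zeta$ are exactly the projections of those for $\zeta^+$, and the latter split in the second component. So a morphism for $\zeta^+$ is negligible if and only if its first component is. Hence (2) is unchanged too, and we may assume that $\zeta$ is faithful.

$(3)\Rightarrow(1)$. Let $(\cC,T)$ be bijective on $\Ext^1$. By Lemma \ref{lem_Ext}, sequence \eqref{eqtn_N} is pointwise exact and $N_T$ is exact. The same then holds for $T_l$. The finiteness assumptions pass from $\zeta$ to $T_l$ by induction on the length of filtrations. By Proposition \ref{prop_exact_bim}, $T_l$ is stably fully faithful. So $T$ is universal by Theorem \ref{thm_recognition}. This also proves the last assertion.

$(3)\Rightarrow(2)$. Since $T$ is surjective on $\Ext^1$, every object of $\fF$ lies in its essential image. For the same reason, any inflation $i$ out of $\zeta A$ comes from a monomorphism $A\to X$ in $\cC$, and any deflation $p$ onto $\zeta B$ from an epimorphism $Y\to B$. As $N_T$ is exact, $H_T(X,Y)\to N_T(A,B)$ is surjective. So, given $f\colon\zeta A\to\zeta B$, the affine subspace
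\[
G(i,p)=\{g\in\Hom(A,B)\,|\,f-\zeta g=phi\text{ for some }h\}
\]
is non-empty. The intersection $G(i_1,p_1)\cap G(i_2,p_2)$ contains $G(i,p)$, where $i$ is the map to the push-out of $i_1$ and $i_2$, and $p$ is the map from the pull-back of $p_1$ and $p_2$. Hence the subspace $G(i,p)$ of least dimension is contained in all the others. For $g$ in it, $f-\zeta g$ is negligible.

$(2)\Rightarrow(3)$. By Lemma \ref{lem_Ext}.(2), $N_\zeta$ is the pointwise cokernel of $H_{\aA_0}\to H_\zeta$. Each of its elements is represented by a negligible morphism, so $N_\zeta$ is exact. By Proposition \ref{prop_exact_bim} it is injective, i.e.\ $\Omega_{R_0}$ is projective. Let $(\uU,T)$ be the hull. Lemma \ref{lem_minimal} gives $N_T|_{\aA_0}=N_\zeta$.

Call a pair $(X,Y)$ of objects of $\uU$ \emph{good} if $H_T(X',Y')\to N_T(X,Y)$ is surjective for every monomorphism $X\to X'$ and every epimorphism $Y'\to Y$. By (2), pairs of objects of $\aA_0$ are good. Let $0\to Y_1\to Y\to Y_2\to0$ be exact, with $(X,Y_1)$ and $(X,Y_2)$ good, and let $\nu\in N_T(X,Y)$. Using the epimorphism $Y'\to Y_2$, we can change $\nu$ by the image of an element of $H_T(X',Y')$ so that it vanishes in $N_T(X,Y_2)$. Then $\nu\in N_T(X,Y_1)$, so it comes from $H_T(X',Y'\times_YY_1)\subset H_T(X',Y')$. Thus $(X,Y)$ is good. The dual argument applies to extensions in the first variable.

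So all pairs are good. By Lemma \ref{lem_Ext}.(1), $T$ is injective on $\Ext^1$. It is surjective on $\Ext^1$ by Theorem \ref{thm_hull}.
\end{proof}

\subsection{Deformations of $n$ objects}~\\

Let $\aA_0=\modu\kk^n$, with simple objects $S_i$, and let $\zeta(S_i)=Z_i$. Any thickening $\aA$ of $\aA_0$ is $\Hom$-finite, and its objects have finite length. The full subcategory $\Df_n\subset\Fin_{\aA_0}$ consists of the thickenings with a projective generator. For $X\in\aA$, let $\langle X\rangle$ be the closed subcategory generated by $X\oplus\bigoplus_iS_i$. It has a projective generator by \cite[Proposition 2.14]{Del}, so it belongs to $\Df_n$.

\begin{THM}\label{thm_collections}
For any objects $Z_1,\ldots,Z_n$ of $\zZ$, the following are equivalent:
\begin{enumerate}
\item the functor $\ncDef_{(Z_1,\ldots,Z_n)}$ on $\Df_n$ is ind-representable;
\item the functor $\ncDef_\zeta$ on $\Fin_{\aA_0}$ is ind-representable;
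\item $\Hom(Z_i,Z_j)=\delta_{ij}\,\kk\Id+\nN(Z_i,Z_j)$ for all $i,j$.
\end{enumerate}
In this case both functors are ind-represented by the unique formal deformation $(\cC,T)$ that is bijective on $\Ext^1$.
\end{THM}
If the spaces $\Ext^1(Z_i,Z_j)$ are finite dimensional, then $\cC$ is $\Ext^1$-finite, i.e.\ it is an object of the category $\wt{\Df}_n$ of \cite{BB}.
\begin{proof}
Theorem \ref{thm_negligible} gives $(2)\Leftrightarrow(3)$. Together with Theorem \ref{thm_recognition}, it also gives the description of $(\cC,T)$. An exact functor to $\cC$ from a category in $\Df_n$ lands in $\langle X\rangle$, where $X$ is the image of a projective generator. So $\Hom(-,\cC)=\varinjlim\Hom(-,\langle X\rangle)$ on $\Df_n$, and (2) implies (1).

Assume (1), so that $(\star)$ holds in $\Df_n$. By Lemma \ref{lem_faithful}, we may assume that $\zeta$ is faithful. By Theorems \ref{thm_hull} and \ref{thm_negligible}, it suffices to show that the hull is injective on $\Ext^1$.

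Let $0\to Y\to W\to X\to0$ be an exact sequence in $\uU$ whose image in $\zZ$ splits. Put $\bB=\langle W\rangle$. Its algebra $R$ is a quotient of $U$, hence minimal. The image of our sequence carries two structures of a sequence of $R$-comodules, the given one and the split one. By Lemma \ref{lem_RW}, they define two sections of $R^W\to R$. Let $\aA$ be the thickening that corresponds to $R^W$, and $\wt W\in\aA$ the tautological comodule. The sections give morphisms $F,F'\colon\aA\to\bB$ which induce the same deformation and satisfy
\[
F\wt W\simeq W,\qquad F'\wt W\simeq X\oplus Y.
\]
Apply $(\star)$ to their restrictions to $\langle\wt W\rangle\in\Df_n$. The resulting functor $G\colon\bB\to\bB'$ corresponds to a morphism to the minimal extension $R$. This morphism is surjective, so $G$ is fully faithful. As $GF\wt W\simeq GF'\wt W$, we get $W\simeq X\oplus Y$. Counting dimensions shows that $\Hom(X,W)\to\Hom(X,X)$ is surjective, so the sequence splits.
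\end{proof}

\section{Examples and geometric consequences}\label{sec_examples}

We give non-simple collections with and without universal deformations. We then prove two converses to the theorem of \cite{BB}, and show that Theorem \ref{thm_negligible} needs its finiteness assumptions.

\subsection{Non-simple collections}~\\

\begin{EXM}\label{exm_Frobenius}
Suppose that the $Z_i$ lie in an extension closed subcategory of $\zZ$ which is a Frobenius category. Morphisms that factor through its projective-injective objects are negligible. So every collection that is simple in the stable category has a universal deformation. This applies to modules over self-injective algebras and to Gorenstein projective modules, \emph{cf.} \cite{BV,BGV} for commutative bases. The smallest instance is the module $\kk[t]/t^2$ over $\kk[t]/t^3$, whose endomorphism $t$ factors through the free module.
\end{EXM}

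\begin{EXM}\label{exm_obstruction}
A negligible morphism extends along inflations and lifts along deflations. Hence it induces zero on $\Ext^1(V,-)$ and on $\Ext^1(-,V)$ for all $V\in\fF$. Over $\kk[t]/t^4$, the endomorphism $t$ of $Z=\kk[t]/t^2$ is not a scalar on $\Ext^1(Z,Z)\simeq Z$. So $\ncDef_{(Z)}$ is not ind-representable. In the collection $(L_1,M,L_3)$ of \cite[Section 6.4]{BB}, a morphism $M\to L_3$ acts non-trivially on $\Ext^1(L_1,M)$. Thus that counterexample also follows from Theorem \ref{thm_collections}.
\end{EXM}

\subsection{When full faithfulness is necessary}~\\

\begin{COR}
Let $Z_1,\ldots,Z_n$ be non-zero coherent sheaves on a connected smooth projective curve $C$ of positive genus. Then $\ncDef_{(Z_1,\ldots,Z_n)}$ is ind-representable if and only if the collection is simple.
\end{COR}
\begin{proof}
A negligible $f\colon Z_i\to Z_j$ induces the zero map $\Ext^1(Z_j,Z_i)\to\Ext^1(Z_j,Z_j)$. By Serre duality, $gf=0$ for every $g\colon Z_j\to Z_j\otimes\omega_C$. As $\omega_C$ is globally generated, $f=0$. Now apply Theorem \ref{thm_collections}.
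\end{proof}

\begin{COR}
Let $X$ be an irreducible projective variety of positive dimension and $\zeta\colon\Coh(X)\to\zZ$ an exact functor to a $\Hom$-finite category. Then $\ncDef_\zeta$ is ind-representable if and only if $\zeta$ is fully faithful.
\end{COR}
\begin{proof}
There is no non-zero exact functor $E\colon\Coh(X)^{\opp}\to\modu\kk$. Indeed, by Lemma \ref{lem_injectives}.(1) it would be an injective quasi-coherent sheaf. By the structure of such sheaves \cite[Chapter II, \S7]{Har}, $E(\oO_X)$ would contain the injective hull of the residue field of some local ring $\oO_{X,x}$. This hull is a faithful module over an infinite dimensional algebra, so it is infinite dimensional.

Let $\ncDef_\zeta$ be ind-representable, so that condition (2) of Theorem \ref{thm_negligible} holds. An object $K$ killed by $\zeta$ is injective in $\Coh(X)$. Then $\Hom(-,K)$ is exact, hence $K=0$. So $\zeta$ is faithful. As in the proof of that theorem, the functors $N_\zeta(-,Y)$ are exact with finite dimensional values. Hence they vanish, and $\zeta$ is full. The converse is \cite[Theorem 6.4]{BB}.
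\end{proof}

\subsection{The role of the finiteness assumptions}~\\

\begin{EXM}\label{exm_finiteness}
Let $K=\kk(t)$ and let $\eta$ be the generic point of $\mathbb{P}^1$. The functors
\[
\zeta_1\colon\modu K\to\Modu\kk,\qquad
\zeta_2\colon\Coh(\mathbb{P}^1)\to\Coh(\mathbb{P}^1)\times\modu K,
\]
given by $\zeta_1(V)=V$ and $\zeta_2(X)=(X,X_\eta)$, are faithful and exact. Both satisfy conditions (2) and (3) of Theorem \ref{thm_negligible}. In the source of $\zeta_1$ all objects have finite length, and the source of $\zeta_2$ is $\Hom$-finite.

The embedding of $K$-bimodules $K\subset\End_\kk(K)$ has no retraction, since a retraction would send $1=\frac{d}{dt}\circ t-t\circ\frac{d}{dt}$ to zero. Hence \eqref{eqtn_N} does not split for $\zeta_1$. For the same reason, $N_{\zeta_2}(X,Y)=\Hom_K(X_\eta,Y_\eta)$ is not a retract of the bimodule $\Hom_\kk(X_\eta,Y_\eta)$. Here we use that $t$ is a ratio of two morphisms $\oO\to\oO(1)$. So $N_{\zeta_2}$ is not injective.

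Thus neither functor is stably fully faithful. By Theorems \ref{thm_criterion} and \ref{thm_recognition}, neither $\ncDef_{\zeta_1}$ nor $\ncDef_{\zeta_2}$ is ind-representable.
\end{EXM}

\end{document}
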